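\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Diffusion and anomalous transport for limit-periodic operators]{Quantum diffusion and arbitrary anomalous transport for limit-periodic operators with applications to quantum walks}
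\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sub-ballistic power law of wavepacket spreading occurs for a dense set of limit-periodic Jacobi matrices. Given $0<\beta<1$, the phase-averaged position moments of our operators are comparable to $t^{\beta p}$ for every $p>0$ and all large $t$, with no time average and no logarithmic loss. The case $\beta=1/2$ is diffusive scaling. The spectrum has Hausdorff dimension $\beta$, and the spectral measures are singular and H\"older continuous. The same holds for quantum walks with limit-periodic coins, and $t^\beta$ may be replaced by much more general functions. The main tool is an estimate showing that a random point of a large isospectral torus is close to operators of small period, even when the spectrum is very thin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

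After $t$ steps, a simple random walk on the integers has traveled a distance of order $\sqrt t$. A quantum walk whose coins do not change in time behaves differently in the two best understood cases. It moves at linear speed when the coins are periodic, and it typically stays localized when they are independent and random. The same is true of the evolution generated by a Jacobi matrix. It is natural to ask which intermediate rates can occur in a homogeneous one-dimensional medium, and in particular whether interference alone can reproduce the classical rate $\sqrt t$.

Limit-periodic operators are a natural place to look, since they can be ballistic \cite{F} as well as localized \cite{Po}; see the survey \cite{DF}. Following Avila \cite{Av}, Fillman and Ong \cite{FO} proved that a generic limit-periodic CMV operator with phases has purely singular continuous spectrum of zero measure, and that the spectrum is zero-dimensional for a dense set. The Jacobi version is in \cite{DFW}. For the associated walks, this gives escape from bounded sets on time average, but no rate. Fillman and Ong proposed looking for limit-periodic operators with more continuous spectral measures, in order to obtain explicit bounds on spreading.

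Intermediate rates have been established in several other models. For the Fibonacci Hamiltonian there are nontrivial upper bounds \cite{DT}, and the limit as $p\to\infty$ of the time-averaged exponents of the $p$th moments is known \cite{DGY}. Fibonacci walks are treated in \cite{DFO}. For the limit-periodic Jacobi matrices attached to Julia sets \cite{BBM,PVY,ELY}, upper bounds on the exponents are proved in \cite{BSB}. In these self-similar models, Pi\'echon \cite{Pie} and Mantica \cite{Man} predicted that the exponents are multifractal dimensions of the density of states, so that different moments see different length scales. This also happens for sparse potentials \cite{Tc} and random polymers \cite{JSB}, where time-averaged exponents are known exactly; see \cite{LWZ} for a related recent model. We know of no earlier almost periodic Jacobi matrix or one-dimensional walk for which all moments are shown to follow one scale $t^\beta$ with $0<\beta<1$, even on time average and up to factors $t^{o(1)}$.

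In this paper we construct such operators for every $\beta$, with bounds that are sharp up to constants at all large times. They can be found arbitrarily close to any periodic operator. For example, an arbitrarily small limit-periodic change of the coefficients of the discrete Laplacian makes it diffusive.

We use inverse spectral theory. We first design a spectrum whose equilibrium measure has the right scaling. We then choose an operator with that spectrum at random, and prove that it is limit-periodic and spreads at the intended rate.

\section{Results}

\subsection{Jacobi Matrices}
A Jacobi matrix acts on $\ell^2(\Z)$ by
\[
(J\psi)_n=a_{n-1}\psi_{n-1}+b_n\psi_n+a_n\psi_{n+1},
\]
with bounded $a_n>0$ and $b_n\in\R$. It is \emph{limit-periodic} if it is a norm limit of periodic ones. We write $\tau J$ for its translate by one site. The \emph{hull} of $J$ is the closure of $\{\tau^nJ\}$. Let $\Av_n$ denote the mean of an almost periodic sequence. The displacement at time $t$ is the random variable $X_t$ with
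\begin{equation}\label{eq:Xt}
\Prob(X_t=r)=\Av_n|\langle\delta_{n+r},e^{-itJ}\delta_n\rangle|^2,\qquad r\in\Z.
\end{equation}
Equivalently, one starts at $\delta_0$ and takes the usual phase average over the hull. Angle brackets denote expectations with respect to \eqref{eq:Xt}.

\begin{defi}
A \emph{spreading law} is a function $R:[1,\infty)\to[1,\infty)$ with $R(1)=1$ such that, for some $0<\beta_-\le\beta_+<1$,
\[
(t/s)^{\beta_-}\le R(t)/R(s)\le (t/s)^{\beta_+},\qquad 1\le s\le t.
\]
An evolution \emph{obeys} $R$ if there are $c,C>0$ such that, for all large $t$ and all $r\ge0$,
\begin{equation}\label{eq:law}
\Prob(|X_t|\ge r)\le Ce^{-cr/R(t)},\qquad \langle|X_t|\rangle\ge cR(t).
\end{equation}
\end{defi}

By the Paley--Zygmund inequality, \eqref{eq:law} gives $\Prob(|X_t|\ge c'R(t))\ge c'$. Hence
\[
\langle|X_t|^p\rangle\asymp R(t)^p\qquad\text{for every }p>0,
\]
where $\asymp$ means that the ratio is bounded above and below by positive constants.

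\begin{theorem}\label{t:main}
Let $R$ be a spreading law. There is a dense set of limit-periodic Jacobi matrices $J$, with $\inf_na_n>0$, that have the following properties.
\begin{enumerate}
\item[(a)] The evolution $e^{-itJ}$ obeys $R$. So does $e^{-ith(J)}$, whenever $h$ is real-analytic and $h'\ne0$ on the convex hull of $\sigma(J)$.
\item[(b)] The spectrum is a Cantor set of zero Lebesgue measure, and the spectral measures of the vectors $\delta_n$ are uniformly H\"older continuous. Every operator in the hull has purely singular continuous spectrum.
\item[(c)] If $R(t)=t^\beta$, then $\sigma(J)$ has Hausdorff and box dimension $\beta$.
\end{enumerate}
\end{theorem}

\begin{coro}
For a dense set of limit-periodic Jacobi matrices, $\langle|X_t|^p\rangle\asymp t^{p/2}$ as $t\to\infty$, for every $p>0$.
\end{coro}

Other choices of $R$ give logarithmic corrections, or any prescribed pair of lower and upper transport exponents in $(0,1)$. Separable sums of copies of $J$ give nearest-neighbor operators with the same spreading in every dimension.

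The average over the starting point in \eqref{eq:Xt} is part of the statement. We do not prove convergence of $\langle|X_t|^p\rangle/R(t)^p$, and the method does not allow the constraint $a_n\equiv1$.

\subsection{Quantum Walks}
Let $\delta_n^\pm$ be the standard basis of $\ell^2(\Z)\otimes\C^2$, and let $S\delta_n^\pm=\delta_{n\pm1}^\pm$. For a real sequence with $\|\alpha\|_\infty<1$, consider the walk
\[
U_\alpha=S\bigoplus_{n\in\Z}Q_n,\qquad
Q_n=\begin{bmatrix}\sqrt{1-\alpha_n^2}&-\alpha_n\\ \alpha_n&\sqrt{1-\alpha_n^2}\end{bmatrix}.
\]
This is an ordinary extended CMV matrix, whose Verblunsky coefficients are the $\alpha_n$ interlaced with zeros \cite{CGMV}. Its displacement at integer times is defined by
\[
\Prob(X_t=r)=\tfrac12\Av_n\sum_{s,s'=\pm}|\langle\delta_{n+r}^{s'},U_\alpha^t\delta_n^s\rangle|^2.
\]

\begin{theorem}\label{t:walk}
Let $R$ be a spreading law. For a dense set of real limit-periodic $\alpha$ with $\|\alpha\|_\infty<1$, the walk $U_\alpha$ obeys $R$, and statements {\rm(b)} and {\rm(c)} of Theorem~\ref{t:main} hold for $U_\alpha$ and the vectors $\delta_n^\pm$.
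\end{theorem}

This supplies the examples sought in \cite{FO}.

\subsection{The Density of States}
Let us explain the two difficulties in the proof. The heuristic of \cite{Pie,Man} says that states in an energy window $B$ of length $1/t$ travel a distance $1/\nu(B)$ by time $t$, where $\nu$ is the density of states (DOS). One would therefore like $\nu(B)\asymp|B|^\beta$ for all windows centered on the spectrum. If the Lyapunov exponent vanishes on the spectrum, then $\nu$ is a harmonic measure, and this is impossible for $\beta\ge1/2$ by a theorem of Tolsa \cite{To}. We ask for the lower bound on $\nu(B)$ in every window, but for the upper bound only in most windows. We arrange this by opening gaps only where transport is becoming too fast. Harmonic measure on Cantor sets has been tuned one scale at a time before, by other constructions \cite{Bat,DJJ}.

The resulting spectrum has zero measure, so the theorem of Sodin and Yuditskii \cite{SY} on almost periodicity does not apply. The effects of the individual gaps on the coefficients are not summable. They are square summable, however, and random angles on the isospectral torus produce cancellation, as in the classical theory of random Fourier series.

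Section~\ref{s:per} collects facts about periodic operators. We build the spectrum in Section~\ref{s:comb} and study a random isospectral operator in Section~\ref{s:random}. Section~\ref{s:dyn} contains the dynamical estimates. Theorems~\ref{t:main} and \ref{t:walk} are proved in Sections~\ref{s:lp} and \ref{s:walk}.

\section{Periodic Jacobi Matrices}\label{s:per}

\subsection{Combs}
Let $E\subset\R$ be a finite union of nondegenerate compact intervals, with bounded open gaps $\gamma_1,\dots,\gamma_\ell$ and equilibrium measure $\nu$. We normalize $E$ to have capacity one and $\int x\,\dd\nu=0$. Put $\varrho(z)=\dist(z,E)$. Let $g$ be the Green function of $\overline\C\setminus E$, extended by zero to $E$, and let
\[
L(z)=g(z,\infty)=\int\log|z-x|\,\dd\nu(x).
\]
Let $\omega_j(z)$ be the harmonic measure of the part of $E$ to the left of $\gamma_j$. We call $\omega_j(\infty)$ the \emph{label} of $\gamma_j$.

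The function
\[
\Theta(z)=1+\frac i\pi\int\log(z-x)\,\dd\nu(x)
\]
maps $\C_+$ conformally onto a \emph{comb} $\Pi$. This is the half-strip $\{u+iv:0<u<1,\ v>0\}$ with finitely many vertical slits, or \emph{teeth}, standing on its base. The set $E$ goes to the base, $\gamma_j$ goes to a tooth standing at its label, and $\pi\Im\Theta=L$. Conversely, every such comb comes from a unique normalized $E$. This parametrization goes back to Marchenko and Ostrovskii; see \cite{EY}.

The function $M=\Im\Theta^{-1}$ is positive and harmonic on $\Pi$ and vanishes on $\partial\Pi$. It equals $e^{\pi v}\sin\pi u+o(1)$ as $v\to\infty$. For two combs and $s\ge0$, the maximum principle therefore gives
\begin{equation}\label{eq:mono}
\Pi+is\subseteq\Pi'\quad\Longrightarrow\quad M(w)\le M'(w+is)\quad(w\in\Pi).
\end{equation}

\subsection{The Isospectral Torus}
Write $G(z)=(J-z)^{-1}$, and let $\mu_n$ be the spectral measure of $\delta_n$. With suitably normalized solutions $\psi_\pm$ decaying at $\pm\infty$,
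\begin{equation}\label{eq:green}
G_{nm}=G_{mn}=\psi_-(n)\psi_+(m),\qquad n\le m.
\end{equation}
Suppose that all labels of $E$ are rational. Let $\T(E)$ be the set of periodic Jacobi matrices with spectrum $E$. We use the following classical facts; see \cite[Chapters 7--9, 12, 13]{Te} and \cite{SY,CSZ}. Let $P$ be the monic polynomial whose zeros are the $2\ell+2$ endpoints of $E$. Let $\mathcal V$ be the space of functions $\Lambda/\sqrt P$ on $\C\setminus E$, with $\Lambda$ a real polynomial of degree less than $\ell$.

\begin{enumerate}
\item[(T1)] Each $J\in\T(E)$ has DOS $\nu$ and Lyapunov exponent $L$, and $\Av_n\log a_n=0$. On the interior of $E$, the boundary values of $\psi_+$ and $\overline{\psi_-}$ are proportional. There are points $x_j\in\overline{\gamma_j}$ with
\[
G_{00}(z)=-\frac{\prod_j(z-x_j)}{\sqrt{P(z)}},\qquad b_0=\mathrm{const}(E)-\sum_jx_j.
\]
Moreover, $a_0G_{01}-a_{-1}G_{-1,0}\in\mathcal V$. If $x_j\in\gamma_j$, exactly one of the solutions $\psi_\pm$ at energy $x_j$ vanishes at $0$, and we set $\sigma_j=\pm1$ accordingly.

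\item[(T2)] The pair $(x_j,\sigma_j)$ ranges over a circle, with the two signs identified at the ends of $\gamma_j$. These pairs parametrize $\T(E)$. The Abel map
\[
\phi_j=\pi\sum_i\sigma_i\,\omega_j(x_i)\pmod{2\pi}
\]
is a diffeomorphism of $\T(E)$ onto $(\R/2\pi\Z)^\ell$. The translation $\tau$ adds $\pm2\pi\omega_j(\infty)$ to $\phi_j$.

\item[(T3)] The flows of the Toda hierarchy are norm-continuous flows on bounded Jacobi matrices. They preserve each $\T(E)$, act on it by translations of $\phi$, and together act transitively on it.
\end{enumerate}

Let $\PP$ and $\E$ refer to Haar measure in the angles $\phi$. It is invariant under $\tau$. Define
\[
Y_0(z)=\sum_j\sigma_j\,g(z,x_j),\qquad \dot Y_0(x+iy)=y\,\partial_yY_0(x+iy),
\]
and let $Y_n,\dot Y_n$ be the same functions for the data at site $n$. The next lemma lists standard consequences of (T1) and (T2).

\begin{lemma}\label{l:torus}
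{\rm(a)} Under $\PP$, the signs $\sigma_j$ are independent, fair, and independent of $(x_j)$. The density of $(x_j)$ is proportional to $\prod_{i<j}|x_i-x_j|\prod_j|P(x_j)|^{-1/2}$.

{\rm(b)} We have
\[
\frac{\partial b_0}{\partial\phi_j}=\frac1\pi\int_{\gamma_j}(a_0G_{01}-a_{-1}G_{-1,0})\,\dd x,\qquad
\frac{\partial Y_0(\infty)}{\partial\phi_j}=-\frac1\pi\int_{\gamma_j}G_{00}\,\dd x.
\]

{\rm(c)} For $n<m$,
\begin{equation}\label{eq:ratio}
\log\left|\frac{G_{nm}^2}{G_{nn}G_{mm}}\right|=-2(m-n)L+Y_n-Y_m.
\end{equation}
In particular, $2\log a_n=Y_n(\infty)-Y_{n+1}(\infty)$.
\end{lemma}

\begin{proof}
On the gaps, the derivatives $\omega_j'$ agree with elements of $\mathcal V$, and $\int_{\gamma_i}\omega_j'=-\delta_{ij}$. So they form a basis of $\mathcal V$. The Jacobian $\det(\pi\sigma_i\omega_j'(x_i))$ thus reduces to a Vandermonde determinant, which gives (a).

Expanding $F\in\mathcal V$ in this basis gives
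\[
\sum_i\sigma_iF(x_i)\,\dd x_i=-\frac1\pi\sum_j\Big(\int_{\gamma_j}F\Big)\dd\phi_j.
\]
For $F=a_0G_{01}-a_{-1}G_{-1,0}$ we have $F(x_i)=\sigma_i$, by \eqref{eq:green} and the equation $(J-z)G=1$. For $F=L'+G_{00}\in\mathcal V$ we have $F(x_i)=L'(x_i)$, and $\int_{\gamma_j}L'=0$. This proves (b).

The ratio in \eqref{eq:ratio} equals $\psi_+(m)\psi_-(n)/(\psi_+(n)\psi_-(m))$. It has modulus one on $E$ and a zero of order $2(m-n)$ at infinity. Its other zeros and poles are those recorded by $Y_n-Y_m$. The difference of the two sides of \eqref{eq:ratio} is therefore bounded and harmonic off $E$ and vanishes on $E$, so it is zero. The last assertion follows on letting $z\to\infty$ with $m=n+1$.
\end{proof}

\section{Spectra with Prescribed Scaling}\label{s:comb}

Fix a spreading law $R$ and a Jacobi matrix $J_0$ of period $q_0$ whose spectrum $E_0$ is normalized. Let $\Pi_0$ be its comb. Let $d\ge5$ be an integer, chosen below in terms of $\beta_\pm$. Define $q_k=q_0d^k$, and define $\epsilon_k$ by $R(1/\epsilon_k)=d^k$. Then
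\begin{equation}\label{eq:eps}
d^{-1/\beta_-}\le\epsilon_{k+1}/\epsilon_k\le d^{-1/\beta_+}.
\end{equation}
Let $\N_k$ be the partition of $[0,1]$ into $q_k$ equal intervals, which we call \emph{nodes of level} $k$. Each node has $d$ children. For a node $I$ with center $u_I$, put $w_I=u_I+i|I|$.

Fix $\lambda\ge1$. We define combs $\Pi_k$, with associated functions $M_k$ and sets $E_k$, inductively. For $I\in\N_k$, put
\[
m_I=M_k(w_I),
\]
and call $I$ \emph{active} if $m_I>\lambda\epsilon_k$. To obtain $\Pi_{k+1}$ from $\Pi_k$, remove vertical segments of height $1/(2q_k)$ standing at both endpoints of every child of every active $I\in\N_k$.

The labels of $E_k$ lie in $q_k^{-1}\Z$, so the elements of $\T(E_k)$ have period $q_k$. A tooth, or its gap, has \emph{generation} $k$ if it first appears in $\Pi_{k+1}$. Those of $\Pi_0$ have generation $-1$. Let $k_\lambda$ be the first level containing an active node. Clearly $k_\lambda\to\infty$ as $\lambda\to\infty$.

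In this section and the next, constants may depend on $R$ and $J_0$. They do not depend on levels, and they depend on $\lambda$ only when so marked.

\begin{lemma}\label{l:feedback}
If $d$ is large enough, then for all $K\ge k$ and $I\in\N_k$,
\begin{equation}\label{eq:feedback}
cm_I\le M_K(w_I)\le m_I,\qquad m_I\le C_\lambda\epsilon_k,\qquad
\frac1{q_k}\sum_{I\in\N_k}\Big(\frac{\epsilon_k}{m_I}\Big)^{1/2}\le C_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $c$ and $C$ are absolute. We have $\Pi_k+i|I|/2\subseteq\Pi_K\subseteq\Pi_k$, so \eqref{eq:mono} gives
\[
M_k(w_I-i|I|/2)\le M_K(w_I)\le m_I.
\]
The open column over $I$ lies in $\Pi_k$, so Harnack's inequality yields the first claim.

Let $I_1,\dots,I_d$ be the children of $I$. Harnack's inequality for $M_{k+1}$ gives $C_d^{-1}\le m_{I_j}/m_I\le C_d$. We need one sharper estimate in each of the two cases.

If $I$ is inactive, then $M_{k+1}$ is positive and harmonic in the whole column over $I$. Map this column onto $\C_+$ by a cosine and apply Harnack's inequality there. We get
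\begin{equation}\label{eq:inactive}
m_{I_j}\ge c\,d^{-1}\sin\big(\pi(j-\tfrac12)/d\big)\,m_I.
\end{equation}

If $I$ is active, then $M_{k+1}$ vanishes on the sides and bottom of the rectangle $I_j\times(0,|I|/2)$. Let $w^*$ be the point on its axis at height $|I|/2-|I_j|$. Apply the boundary Harnack inequality on the cross-section through $w^*$, and compare with the solution of the form $\sin\cdot\sinh$ below it. This gives $m_{I_j}\le Ce^{-\pi d/2}M_{k+1}(w^*)$. A Harnack chain of length $O(\log d)$ joins $w^*$ to $w_I$. Hence
\begin{equation}\label{eq:active}
m_{I_j}\le Cd^Ce^{-\pi d/2}m_I.
\end{equation}

Now use \eqref{eq:eps}, and recall that $\beta_+<1$ and that $\sin^{-1/2}$ is integrable. For large $d$, \eqref{eq:active} and \eqref{eq:inactive} imply
\[
\frac{m_{I_j}}{\epsilon_{k+1}}\le\frac{m_I}{\epsilon_k}\quad(I\text{ active}),\qquad
\frac1d\sum_j\Big(\frac{\epsilon_{k+1}}{m_{I_j}}\Big)^{1/2}\le\frac12\Big(\frac{\epsilon_k}{m_I}\Big)^{1/2}\quad(I\text{ inactive}).
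\]
For inactive $I$ we have $m_{I_j}/\epsilon_{k+1}\le C_d\lambda d^{1/\beta_-}$, so the second claim follows by induction. For active $I$ we have $\epsilon_{k+1}/m_{I_j}\le C_d$. So the averages $v_k$ in the third claim satisfy $v_{k+1}\le v_k/2+C_d^{1/2}$, and they are bounded.
\end{proof}

Fix such a $d$. From now on, $E=E_K$ for some $K$. For a node $I$ of any level, put
\[
z_I=\Theta^{-1}(w_I),\qquad y_I=\Im z_I=M_K(w_I),
\]
and let $B_I$ be the closure of $\{x\in\R:\Re\Theta(x)\in\operatorname{int}I\}$. This is an interval with endpoints in $E$. The intervals of one level cover $E$ and have disjoint interiors, and
\[
\nu(B_I)=|I|=L(z_I)/\pi.
\]

\begin{lemma}\label{l:geom}
{\rm(a)} We have $E\subset[-C,C]$, $|B_I|\asymp y_I$ and $\dist(z_I,B_I)\le Cy_I$. Also, $|B_I|\asymp1$ at level zero, and $|B_{I'}|\ge c|B_I|$ if $I'$ is a child of $I$.

{\rm(b)} There is $\kappa\in(0,1)$ such that $\nu(B)\le C(|B|/|B_I|)^\kappa\nu(B_I)$ for all intervals $B\subseteq B_I$.

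{\rm(c)} There are at most $q_{k+1}$ gaps of generation $k\ge0$, each of length at most $C/q_k$.
\end{lemma}

\begin{proof}
(a) The teeth have bounded height, so $L\le C$ on the convex hull of $E$. The integral of $L$ against the equilibrium measure of this hull is $\log(\operatorname{diam}E/4)$. This bounds $E$.

The interval $B_I$ and its two complementary rays correspond to three arcs of $\partial\Pi_K$. Each arc has harmonic measure at least $c$ from $w_I$. Indeed, the teeth inside the column over $I$ have height at most $|I|/2$. A Brownian path that follows the vertical line down from $w_I$, to within $|I|/4$, exits through the middle arc. One that first moves a distance $|I|$ to the left or right, and then down, exits through the corresponding outer arc. So $B_I$ and the two rays each subtend an angle at least $c$ at $z_I$. This gives $|B_I|\asymp y_I$ and the bound on the distance. The remaining claims follow from \eqref{eq:feedback} and Harnack's inequality for $M_K$.

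(b) Take $m$ maximal with $c^m|B_I|\ge|B|$, with $c$ as in (a). Then $B$ meets at most three of the intervals lying $m$ levels below $I$, so $\nu(B)\le3d^{-m}\nu(B_I)$.

(c) Comparison with the comb without teeth gives $\Im z\le2\sinh L(z)$. At the midpoint $x$ of a gap $\gamma$ of generation $k$ we have $L(x)\le\pi/(2q_k)$. By Harnack's inequality, $L(x+i|\gamma|/4)\le3L(x)$, and the claim follows.
\end{proof}

We will often use the following consequence of (a). Given $e\in E$ and $0<y\le C$, there is a node with $e\in B_I$ and $cy\le|B_I|\le y$.

\section{A Random Point of the Isospectral Torus}\label{s:random}

We prove three estimates for Haar measure on $\T(E_K)$. All are uniform in $K$ and $\lambda$.

\subsection{Continuity of Spectral Measures}

\begin{prop}\label{p:holder}
For every $A\ge2$ there is $p>A$ such that
\[
H_A(J)=\sup_B\frac{\mu_0(B)}{|B|^{A/p}}
\]
satisfies $\E H_A^p\le C_A$. The supremum is over all intervals.
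\end{prop}

Let $\xi(x)=\pi^{-1}\arg G_{00}(x+i0)\in[0,1]$. It equals $1/2$ on $E$, and on $\gamma_j$ it is determined by $x_j$. For $e\in E$, the exponential Herglotz representation reads
\begin{equation}\label{eq:krein}
(e-z)G_{00}(z)=\exp\int\frac{\xi(x)-\chi_{(e,\infty)}(x)}{x-z}\,\dd x.
\end{equation}
Thus $\mu_0$ concentrates near $e$ only if $\xi$ is close to $0$ on the left and to $1$ on the right. We show that this is unlikely. Let $\F_I$ be the $\sigma$-algebra generated by those $x_j$ for which $\gamma_j\not\subset B_I$.

\begin{lemma}\label{l:xi}
Conditionally on $\F_I$, each of the events $\int_{B_I}\xi\ge c|B_I|$ and $\int_{B_I}(1-\xi)\ge c|B_I|$ has probability at least $c$.
\end{lemma}

\begin{proof}
Write $G_{00}(x)=(x-x_j)f(x)$. Then $f$ does not depend on $x_j$ and has constant sign on $\gamma_j$. By Lemma~\ref{l:torus}(a), the density of $x_j$ given the other points is proportional to $|f|$. Since $\iint_{\gamma_j^2}(x-x')f(x)f(x')\,\dd x\,\dd x'=0$, we obtain
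\begin{equation}\label{eq:balance}
\int_{\gamma_j}\E[G_{00}(x)\mid\F_I]\,\dd x=0\qquad\text{whenever }\gamma_j\subset B_I.
\end{equation}

Rescale so that $B_I=[0,1]$. The two events are treated symmetrically, and $0\le\xi\le1$. So it suffices to bound $\varepsilon=\E[\int_0^1\xi\mid\F_I]$ from below. Factor
\[
G_{00}(z)=G_{\rm out}(z)\exp\int_0^1\frac{\xi(x)}{x-z}\,\dd x.
\]
By \eqref{eq:krein}, $G_{\rm out}$ is $\F_I$-measurable, and it is analytic and positive on $(0,1)$. Its logarithmic derivative is at most $C/\dist(z,\R\setminus[0,1])$. Put
\[
\widehat G=\E[G_{00}\mid\F_I]/|G_{\rm out}(i)|.
\]
This is the Borel transform of a positive measure $\widehat\mu$, and $\int(1+x^2)^{-1}\dd\widehat\mu=\Im\widehat G(i)\le C$. Let $u(z)=\int\log|z-x|\,\dd\widehat\mu(x)$. Its horizontal derivative is $-\Re\widehat G$, which vanishes on the interior of $E$. Together with \eqref{eq:balance}, this shows that $u$ is constant on $E\cap[0,1]$.

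Let $\nu'$ and $\nu''$ be the normalized restrictions of $\nu$ to the intervals of the second and fourth children of $I$. By Lemma~\ref{l:geom}(a), these intervals lie in $[c_0,1-c_0]$ and are at distance at least $c_0$. For $s\in[c_0,1-c_0]$ and $0<\eta\le\eta_0$, the factorization gives
\[
\Re\widehat G(s+i\eta)\ge c_1-C\eta^{-1}e^{1/\eta}\varepsilon.
\]
If the last term is at most $c_1/2$, it follows that
\begin{equation}\label{eq:tilt}
\int u(s+i\eta)\,\dd(\nu'-\nu'')(s)\ge c_0c_1/2.
\end{equation}
On the other hand, $\int u\,\dd(\nu'-\nu'')=0$. By Lemma~\ref{l:geom}(b),
\[
\int\log\Big(1+\frac{\eta^2}{(s-x)^2}\Big)\dd(\nu'+\nu'')(s)\le\frac{C\eta^\kappa}{1+x^2}.
\]
Integrating against $\widehat\mu$, we see that the left side of \eqref{eq:tilt} is at most $C\eta^\kappa$. Fix $\eta$ so small that \eqref{eq:tilt} fails. Then $\varepsilon\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:holder}]
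Let $e\in E$ and $0<y\le1$. By \eqref{eq:krein},
\begin{equation}\label{eq:cost}
-\log\big(y|G_{00}(e+iy)|\big)=\int\frac{|x-e|}{(x-e)^2+y^2}\,|\xi-\chi_{(e,\infty)}|(x)\,\dd x.
\end{equation}
Choose nested nodes $I_l\in\N_l$ with $e\in B_{I_l}$. We have $|B_{I_l}|\ge y$ for $0\le l<n$, where $n\ge c\log(1/y)-C$. For each such $l$, choose a child $I_l'$ of $I_l$ that is neither equal nor adjacent to $I_{l+1}$. On $B_{I_l'}$, the kernel in \eqref{eq:cost} is at least $c/|B_{I_l}|$.

Call a node $I$ \emph{bad} if $\int_{B_I}|\xi-\chi_{(e,\infty)}|<c|B_I|$, with $c$ from Lemma~\ref{l:xi}. Fix $m$, and let $\mathcal B_l$ be the event that all $d^m$ nodes lying $m$ levels below $I_l'$ are bad. Off this event, $B_{I_l'}$ contributes at least some $c_m>0$ to \eqref{eq:cost}.

The nodes involved, over all $l$, have disjoint interiors. Whether one of them is bad depends only on the points in its own gaps. By Lemma~\ref{l:xi}, any $s$ of the events $\mathcal B_l$ occur together with probability at most $(1-c)^{sd^m}$. Therefore
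\[
\E\big(y|G_{00}(e+iy)|\big)^p\le\E\prod_{l<n}\big(e^{-pc_m}+\chi_{\mathcal B_l}\big)\le\big(e^{-pc_m}+(1-c)^{d^m}\big)^n.
\]
Choose $m$, and then $p$, so large that this is at most $Cy^{A+2}$. Now $\mu_0([e-y,e+y])\le2y|G_{00}(e+iy)|$. To finish, sum over $y=2^{-j}$ and over a $y$-net of $E$, which has $O(1/y)$ points.
\end{proof}

\subsection{Approximation by Smaller Periods}
Let $J^{[k]}$ be the $q_k$-periodic matrix whose coefficients agree with those of $J$ for $0\le n<q_k$. Put
\[
\mathsf d(J,J')=\sup_n\big(|\log(a_n/a_n')|+|b_n-b_n'|\big).
\]

\begin{theorem}\label{t:approx}
There is $\theta>0$ such that $D(J)=\sup_kq_k^\theta\,\mathsf d(J,J^{[k]})$ satisfies
\[
\E D\le Cq_{k_\lambda}^{-\theta}.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:holder} with $A=5$, and put $\varepsilon=5/p<1$. The measure $\mu=\mu_{-1}+\mu_0+\mu_1$ satisfies $\mu(B)\le H|B|^\varepsilon$, where $H\ge1$ and $\E H^p\le C$. Let $f$ be $b_0$ or $Y_0(\infty)$. By Lemma~\ref{l:torus}(b),
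\[
\Big|\frac{\partial f}{\partial\phi_j}\Big|\le C\int_{\gamma_j}W,\qquad\text{where}\quad
W(s)=\int\frac{\dd\mu(x)}{|x-s|}\le CH\varrho(s)^{\varepsilon-1}.
\]

Consider the gaps of generation $l$. By Lemma~\ref{l:geom}(c), each has $\int_\gamma W\le CHq_l^{-\varepsilon}$. The sum of these integrals is at most $CH(l+1)$. Indeed, with $\eta=q_l^{-1/\varepsilon}$, the points with $\varrho<\eta$ contribute at most $CHq_{l+1}\eta^\varepsilon$. By Fubini's theorem, the other points contribute at most $C\log(C/\eta)$.

Let $\nabla_k$ be the gradient in the angles of generation at least $k$, and let $k'=\max(k,k_\lambda)$. There are no gaps of generation $0\le l<k_\lambda$. Multiplying the two bounds above gives
\[
|\nabla_kf|^2\le CH^2\sum_{l\ge k'}(l+1)q_l^{-5/p}\le CH^2q_{k'}^{-4/p}.
\]

On a torus of any dimension, one has $\|f-\E f\|_p\le C_p\||\nabla f|\|_p$. This is the Gaussian inequality of Maurey and Pisier \cite[Theorem 2.2]{Pis}, transported by the normal distribution function, which is Lipschitz. Apply it with the angles of generation less than $k$ held fixed. If $f_k$ is the conditional expectation of $f$ given those angles, we get $\|f-f_k\|_p\le Cq_{k'}^{-2/p}$. By (T2), $f_k\circ\tau^{q_k}=f_k$. Hence
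\[
\|f\circ\tau^n-f\circ\tau^{n'}\|_p\le Cq_{k'}^{-2/p}\qquad\text{if }n\equiv n'\pmod{q_k}.
\]
By Lemma~\ref{l:torus}(c), the same holds for $f=\log a_0$.

The quantity $\mathsf d(J^{[k+1]},J^{[k]})$ is a maximum over $q_{k+1}$ sites of such differences. Its expectation is thus at most $Cq_k^{1/p}q_{k'}^{-2/p}$. Since $J^{[l]}=J$ for $l\ge K$, summation gives $\E\,\mathsf d(J,J^{[k]})\le Cq_{k'}^{-1/p}$. Take $\theta=1/(2p)$ and sum over $k$.
\end{proof}

\subsection{Fluctuations of the Green Function}
The next estimate controls the error terms in \eqref{eq:ratio} at all scales at once.

\begin{prop}\label{p:Y}
The quantity
\[
\Xi(J)=\sup_k\frac1{q_k}\sum_{I\in\N_k}\big(\cosh Y_0(z_I)+\cosh\dot Y_0(z_I)\big)
\]
satisfies $\E\,\Xi\le C$.
\end{prop}

\begin{proof}
We first show that, for any $\mathcal S\subseteq\N_k$ and any points $x_j\in\gamma_j$,
\begin{equation}\label{eq:bessel}
\sum_j\Big(\sum_{I\in\mathcal S}g(z_I,x_j)\Big)^2\le C\,\#\mathcal S.
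\end{equation}
Let $f=\sum_{I\in\mathcal S}g(\overline{z_I},\cdot)$. By symmetry, the left side is $\sum_jf(x_j)^2$.

The function $\min(L,\pi v)$ is the Green potential of a measure on $\{L=\pi v\}$. In comb coordinates, this measure is $\dd u/2$ in each half-plane. So for real $x$,
\[
\int_0^1g\big(\Theta^{-1}(u+iv),x\big)\,\dd u=\min(L(x),\pi v).
\]
Take $v=1/q_k$ and use Harnack's inequality over the middle half of each $I$. This gives $f\le C_1$ on $\R$, and hence on $\C_+$. The flux of $\nabla f$ through almost every level set of $f$ is $2\pi\#\mathcal S$. By the coarea formula, $\iint_{\C_+}|\nabla f|^2\le2\pi C_1\#\mathcal S$. Since $f\circ\Theta^{-1}$ vanishes on the base of the comb, Hardy's inequality on vertical lines gives
\begin{equation}\label{eq:hardy}
\iint_{\C_+}f^2\frac{|\nabla L|^2}{L^2}=\iint_{\Pi_K}\frac{(f\circ\Theta^{-1})^2}{v^2}\le4\iint_{\C_+}|\nabla f|^2\le C\,\#\mathcal S.
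\end{equation}

Put $\varrho_j=\varrho(x_j)$. By Lemma~\ref{l:geom}(a), $\varrho_j\le C|x_j-z_I|$ for all $I$. So for small $c$, the discs $O_j$ of radius $c\varrho_j$ about $x_j$ are disjoint, and Harnack's inequality gives $f\asymp f(x_j)$ and $L\asymp L(x_j)$ on $O_j$. Choose a node $I$ with $c\varrho_j\le|B_I|\le\varrho_j$ such that $B_I$ contains a point of $E$ nearest to $x_j$. Then
\[
L(x_j)\le L(x_j+i\varrho_j)\le CL(z_I)=C\pi\nu(B_I)\le C\varrho_j^2\int\frac{\dd\nu(x)}{(x-x_j)^2}=C\varrho_j^2|L''(x_j)|.
\]
Interior estimates and symmetry give $\iint_{O_j\cap\C_+}|\nabla L|^2\ge c\varrho_j^4|L''(x_j)|^2\ge cL(x_j)^2$. Thus $O_j$ contributes at least $cf(x_j)^2$ to the left side of \eqref{eq:hardy}. This proves \eqref{eq:bessel}.

Now condition on $(x_j)$. Let $Z_I=\sum_j\sigma_jg_{Ij}$ stand for one of the four families $\pm Y_0(z_I)$, $\pm\dot Y_0(z_I)$. Since $g(\cdot,x_j)$ is positive and harmonic on $\C_+$, we have $|g_{Ij}|\le g(z_I,x_j)$ in each case. By \eqref{eq:bessel} with $\mathcal S=\{I\}$, the conditional mean of $e^{Z_I}$ is $\prod_j\cosh g_{Ij}\le C$. Similarly,
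\[
|\operatorname{Cov}(e^{Z_I},e^{Z_{I'}})|\le C\Big|\prod_j(1+\tanh g_{Ij}\tanh g_{I'j})-1\Big|\le C\sum_j|g_{Ij}g_{I'j}|.
\]
By \eqref{eq:bessel} with $\mathcal S=\N_k$, the average $q_k^{-1}\sum_Ie^{Z_I}$ has conditional variance at most $C/q_k$. Its supremum over $k$ therefore has expectation at most $C+C\sum_kq_k^{-1/2}$.
\end{proof}

\section{Spreading for the Periodic Approximants}\label{s:dyn}

This section is deterministic. Fix $\lambda$, a number $\Gamma$, a compact interval $\mathcal I$, and a real-analytic function $h$ with $h'\ne0$ on $\mathcal I$. Constants may now depend on these data, but not on $t$ or $K$.

\begin{theorem}\label{t:dyn}
There are $c,C,t_0$ and a function $K_0$ with the following property. Let $t\ge t_0$ and $K\ge K_0(t)$, and suppose $E_K\subseteq\mathcal I$. If $J\in\T(E_K)$ and $\Av_n\Xi(\tau^nJ)\le\Gamma$, then $e^{-ith(J)}$ satisfies \eqref{eq:law}.
\end{theorem}

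Let $J$ be as in the theorem, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. For $r\ge1$, put
\[
\Psi_{n,r}(z)=\|\chi_{\le n}G(z)\chi_{\ge n+r}\|_2,\qquad
\Xi_I=\Av_n\big(\cosh Y_n(z_I)+\cosh\dot Y_n(z_I)\big).
\]
The hypothesis implies that
\begin{equation}\label{eq:XiI}
\sum_{I\in\N_k}\Xi_I\le\Gamma q_k\qquad\text{for all }k.
\end{equation}

\subsection{The Upper Bound}

\begin{lemma}\label{l:upper}
For each nonreal $z$ in a fixed bounded set, there is a node $I=I(z)$ with $y_I\asymp\varrho(z)$ and $\dist(z,B_I)\le Cy_I$, such that
\[
\Av_n\Psi_{n,r}(z)^2\le Cy_I^{-2}e^{-cr|I|}\,\Xi_I\qquad\text{for all }r\ge1.
\]
\end{lemma}

\begin{proof}
By symmetry, assume $z\in\C_+$. Choose $I$ with $|B_I|\asymp\varrho(z)$ such that $B_I$ contains a point of $E$ nearest to $z$. Let $m=n+r$. For $l\le n$ and $l'\ge m$, \eqref{eq:green} gives $G_{ll'}=G_{ln}G_{nm}G_{ml'}/(G_{nn}G_{mm})$. We also have
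\begin{equation}\label{eq:ward}
\sum_l|G_{ln}(\zeta)|^2=\frac{\Im G_{nn}(\zeta)}{\Im\zeta}\le\frac{|G_{nn}(\zeta)|}{\Im\zeta},\qquad\zeta\in\C_+.
\end{equation}
Together with \eqref{eq:ratio}, this yields
\begin{equation}\label{eq:landauer}
(\Im\zeta)^2\Psi_{n,r}(\zeta)^2\le\exp\big(-2rL(\zeta)+Y_n(\zeta)-Y_m(\zeta)\big).
\end{equation}

The operator defining $\Psi_{n,r}$ has rank at most one, so $\Psi_{n,r}\le1/\varrho$. Thus
\[
u(\zeta)=-\log\big(c_1\varrho(z)\Psi_{n,r}(\zeta)\big)
\]
is nonnegative and superharmonic on $\{\zeta:\varrho(\zeta)>c_1\varrho(z)\}$. For small $c_1$, a Harnack chain of bounded length in this region joins $z$ to the disc $O$ of radius $y_I/2$ about $z_I$. (Start by moving upward, which increases $\varrho$.) Iterating the mean value inequality, we find that $u(z)$ is at least $c$ times the average of $u$ over $O$. We may take $c\le1/2$. The exponent in \eqref{eq:landauer} is harmonic on $O$, so
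\[
u(z)\ge c\big(\pi r|I|-\tfrac12|Y_n(z_I)|-\tfrac12|Y_m(z_I)|-C\big).
\]
Exponentiate, average over $n$, and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{eq:law}]
The matrix $e^{-ith(J)}$ is symmetric, so $X_t$ has a symmetric distribution. Put
\[
N_t(r)=\Av_n\|\chi_{\le n}e^{-ith(J)}\chi_{\ge n+r}\|_2^2=\sum_{s\ge r}(s-r+1)\Prob(X_t=s).
\]
Split the evolution at time $s$ and insert $1=\chi_{\ge n+r}+\chi_{<n+r}$. This gives $N_t(2r)\le2N_s(r)+2N_{t-s}(r)$. Averaging over $s\in[0,t]$ and using Plancherel's theorem,
\begin{align*}
N_t(2r)&\le\frac Ct\int_0^\infty e^{-2s/t}N_s(r)\,\dd s\\
&\le\frac Ct\int_{\R+i/t}\Av_n\|\chi_{\le n}(h(J)-w)^{-1}\chi_{\ge n+r}\|_2^2\,|\dd w|.
\end{align*}

The function $h$ is conformal near $\mathcal I$. For $z$ in a small complex neighborhood $\mathcal O$ of $\mathcal I$, the function
\[
x\mapsto\frac1{h(x)-h(z)}-\frac1{h'(z)(x-z)}
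\]
is analytic and uniformly bounded on a fixed neighborhood of $\mathcal I$. So is $(1+|w|)/(h(x)-w)$ for $w\notin h(\mathcal O)$. By polynomial approximation, such functions of $J$ have matrix elements bounded by $Ce^{-c|n-m|}$.

Up to an error $Ce^{-cr}$, it therefore remains to integrate $\Av_n\Psi_{n,r}(z)^2$ over the points $w=h(z)\in\R+i/t$ with $z\in\mathcal O$. These points have $\varrho(z)\ge|\Im z|\ge c/t$. Those with $I(z)=I$ form a set of length at most $Cy_I$. By Lemma~\ref{l:upper},
\[
N_t(2r)\le Ce^{-cr}+C\sum_{I:\ y_I\ge c/t}\frac{e^{-cr|I|}}{ty_I}\,\Xi_I.
\]
Nodes of level greater than $K$ have $y_I\le C\epsilon_K$, so they do not occur if $K\ge K_0(t)$. A node of level $k\le K$ in the sum has $c/t\le y_I\le C\epsilon_k$ by \eqref{eq:feedback}. Hence $|I|^{-1}=q_k\le CR(t)$. Summing \eqref{eq:XiI} over these levels gives
\[
N_t(2r)\le CR(t)e^{-cr/R(t)}.
\]
Since $\Prob(|X_t|\ge3r)\le2N_t(2r)/r$, the claim follows for $r\ge R(t)$. For smaller $r$ it is trivial.
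\end{proof}

\subsection{The Lower Bound}

\begin{lemma}\label{l:lower}
If $\Xi_I\le4\Gamma$, then $y_I^2\Av_n\Psi_{n,1}(z_I)^2\ge c$.
\end{lemma}

\begin{proof}
Evaluate everything at $z=z_I$, and write $y=y_I$ and $m=n+r$. From $\partial_zG=G^2$ and \eqref{eq:green},
\[
\partial_z\log G_{nm}=\sum_{l<n}\frac{G_{ln}^2}{G_{nn}}+\sum_{l=n}^mG_{ll}+\sum_{l>m}\frac{G_{lm}^2}{G_{mm}}.
\]
By \eqref{eq:ward}, the first and last sums have modulus at most $1/y$. So do $\partial_z\log G_{nn}$ and $\partial_z\log G_{mm}$. Differentiating \eqref{eq:ratio} in $y$ therefore gives
\[
y\sum_{l=n}^m\Im G_{ll}\ge r\,y\,\partial_yL-\tfrac12|\dot Y_n|-\tfrac12|\dot Y_m|-3.
\]
Here $y\,\partial_yL=\int y^2|x-z_I|^{-2}\dd\nu(x)\ge c\nu(B_I)=c|I|$. Take $r=\lceil C_1/|I|\rceil$ with $C_1$ large. By Markov's inequality, the left side is at least $2$ for a set of $n$ of density at least $3/4$.

Put
\[
F_n^-=y\sum_{l\le n}|\psi_-(l)|^2,\qquad F_n^+=y\sum_{l>n}|\psi_+(l)|^2,
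\]
so that $y^2\Psi_{n,1}^2=F_n^-F_n^+$. For the $n$ just found, \eqref{eq:ward} and \eqref{eq:green} give
\[
2\le y^2\sum_{l=n}^m\sum_{l'}|G_{ll'}|^2\le2F_{n+r}^-F_{n-1}^+.
\]
The periodic sequence $\log(F^-_{n+r}/F^-_{n-1})$ is nonnegative. By Floquet theory, its mean is $2(r+1)L(z_I)\le C$. It is thus at most $4C$ on a set of density at least $3/4$. Consequently $F_{n-1}^-F_{n-1}^+\ge e^{-4C}$ on a set of density at least $1/2$.
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{eq:law}]
Define a positive measure on $\R^2$, of bounded total mass, by
\[
\Sigma(B\times B')=\Av_n\|\chi_B(J)\,[\chi_{\le n},J]\,\chi_{B'}(J)\|_2^2.
\]
For polynomials $f$, and hence for all $f$ analytic near $\mathcal I$,
\begin{equation}\label{eq:doi}
2\Av_n\|\chi_{\le n}f(J)\chi_{>n}\|_2^2=\Av_n\|[\chi_{\le n},f(J)]\|_2^2=\iint\Big|\frac{f(x)-f(x')}{x-x'}\Big|^2\dd\Sigma.
\end{equation}

Let $0<y\le1$, choose $k$ with $\epsilon_{k+1}<y\le\epsilon_k$, and take $K$ large in terms of $y$. By \eqref{eq:feedback}, \eqref{eq:XiI} and Markov's inequality, at least half of the nodes $I\in\N_k$ have both $y_I\asymp y$ and $\Xi_I\le4\Gamma$. For such $I$ and $s\in B_I$, we have $|x-s-iy|\asymp|x-z_I|$ for all real $x$. Lemma~\ref{l:lower} and \eqref{eq:doi} then give
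\[
\iint\frac{y^2\,\dd\Sigma(x,x')}{|x-s-iy|^2\,|x'-s-iy|^2}\ge c.
\]
These $s$ form a set of measure at least $cq_ky$. Integrating over $s\in\R$, we obtain
\begin{equation}\label{eq:abel}
\iint\frac{\dd\Sigma(x,x')}{(x-x')^2+4y^2}\ge cq_k\ge cR(1/y).
\end{equation}

Let $\Phi(y)=\Sigma\{|x-x'|\le y\}$. With $f=e^{-ith}$, the left side of \eqref{eq:doi} is $2N_t(1)=\langle|X_t|\rangle$. Since $|h'|$ is bounded above and below,
\begin{equation}\label{eq:Phi}
\langle|X_t|\rangle\ge ct^2\Phi(c/t).
\end{equation}
Apply this with $h(x)=x$ and use the upper bound already proved. It gives $\Phi(y')\le Cy'^2R(1/y')$ for $y\le y'\le1$. For $A\ge1$, a dyadic decomposition now shows that the region $|x-x'|>Ay$ contributes at most $CA^{-\beta_-}R(1/y)+C$ to \eqref{eq:abel}. So for a large fixed $A$ and all small $y$,
\[
\Phi(Ay)\ge cy^2R(1/y).
\]
Inserting this in \eqref{eq:Phi}, with $Ay=c/t$, gives $\langle|X_t|\rangle\ge cR(t)$. This completes the proof of Theorem~\ref{t:dyn}.
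\end{proof}

\section{Limit-Periodic Jacobi Matrices with Prescribed Spreading}\label{s:lp}

Periodic matrices are dense, and the conclusions of Theorem~\ref{t:main} are invariant under increasing affine changes of $J$. So it suffices to approximate the normalized matrix $J_0$ of Section~\ref{s:comb}. Let $\eta>0$.

\begin{lemma}\label{l:near}
There are $\lambda$ and $c_0>0$ such that $\PP(\|J-J_0\|<\eta)\ge c_0$ on $\T(E_K)$ for every $K$.
\end{lemma}

\begin{proof}
Otherwise, this probability tends to zero along a sequence of pairs $(\lambda,K)$ with $\lambda\to\infty$. By Theorem~\ref{t:approx}, $\|J-J^{[0]}\|\to0$ in probability. The matrices $J^{[0]}$ lie in a bounded subset of a finite-dimensional space. Along a subsequence, the laws of $J$ therefore converge weakly, for the norm topology, to a law $\PP_*$ on $q_0$-periodic matrices.

We have $\Pi_0+i/(2q_{k_\lambda})\subseteq\Pi_K\subseteq\Pi_0$. So the normalized conformal maps converge, and the equilibrium measures converge to that of $E_0$. The DOS depends continuously on the operator. Hence $\PP_*$-almost every matrix has the same DOS as $J_0$, and thus lies in $\T(E_0)$.

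By (T3), each Haar measure is invariant under the Toda flows, and so is $\PP_*$. By transitivity, $\PP_*$ is the Haar measure of $\T(E_0)$. It gives positive mass to the open set $\{\|J-J_0\|<\eta\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\lambda$ from Lemma~\ref{l:near}. Put $A=1+2/\theta$, with $\theta$ from Theorem~\ref{t:approx}, and let $p$ be the corresponding exponent in Proposition~\ref{p:holder}. Use the three estimates of Section~\ref{s:random}, the $\tau$-invariance of $\PP$, and Markov's inequality. They give a number $\Gamma$ and, for each $K\ge1$, a matrix $J_K\in\T(E_K)$ with $\|J_K-J_0\|<\eta$ and
\[
D(J_K)\le\Gamma,\qquad\Av_n\Xi(\tau^nJ_K)\le\Gamma,\qquad\Av_nH_A(\tau^nJ_K)^p\le\Gamma.
\]
The sequences $\log a_n$ of these matrices are uniformly bounded above, have mean zero, and lie within $\Gamma$ of $q_0$-periodic sequences. They are therefore uniformly bounded. The bound on $D$ now makes $\{J_K\}$ precompact in the metric $\mathsf d$. Pass to a subsequence converging to some $J$. This matrix is limit-periodic, with $\inf a_n>0$ and $\|J-J_0\|\le\eta$.

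\smallskip
(a) We have $E_K\to\sigma(J)$ in the Hausdorff metric. So Theorem~\ref{t:dyn} applies, with $\mathcal I$ slightly larger than the convex hull of $\sigma(J)$. For fixed $t$, the probabilities \eqref{eq:Xt} converge as $K\to\infty$. The first moments converge too, by the uniform tail bound. Thus \eqref{eq:law} holds for $J$.

\smallskip
(b) Let $B$ be an interval of length $y\le1$. Choose a smooth $f$ with $\chi_B\le f\le\chi_{3B}$ by rescaling a fixed bump function. By Fourier inversion, $\|f(J')-f(J'')\|\le Cy^{-1}\|J'-J''\|$. Let $k$ be minimal with $q_k^\theta\ge y^{-2}$. For each $n$ there is $n'\equiv n\pmod{q_k}$ with $H_A(\tau^{n'}J_K)^p\le\Gamma q_k$. The bound on $D$ gives $\|\tau^nJ_K-\tau^{n'}J_K\|\le Cy^2$. Hence
\[
\langle\delta_n,f(J_K)\delta_n\rangle\le C(q_ky^A)^{1/p}+Cy\le Cy^{1/p}.
\]
This bound passes to $J$ and to its hull. So all the measures $\mu_n$ are uniformly H\"older continuous, and there are no eigenvalues.

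Along a further subsequence, each interval $B_I$ converges to an interval $B_I^*$ with endpoints in $\sigma(J)$. By Lemmas~\ref{l:feedback} and \ref{l:geom}, $|B_I^*|\asymp m_I$. Thus $\sigma(J)$ is covered by $q_k$ intervals of length at most $C\epsilon_k$. By \eqref{eq:eps}, $q_k\epsilon_k\to0$. The spectrum has zero measure and no isolated points, and (b) follows.

\smallskip
(c) Here $\epsilon_k=d^{-k/\beta}$, so the same covers show that the upper box dimension is at most $\beta$. For irrational $u\in[0,1]$, let $I_k(u)\in\N_k$ contain $u$, and let $x(u)\in\sigma(J)$ be the point common to all the intervals $B^*_{I_k(u)}$. Let $\nu^*$ be the image of Lebesgue measure under $u\mapsto x(u)$.

By \eqref{eq:feedback}, the proportion of $I\in\N_k$ with $m_I<\epsilon_k/k^4$ is $O(k^{-2})$. By the Borel--Cantelli lemma, for almost every $u$ and all large $k$, the node $I_k(u)$ and its two neighbors have $m_I\ge\epsilon_k/k^4$. The ball of radius $c\epsilon_k/k^4$ about $x(u)$ then has $\nu^*$-measure at most $3/q_k$. So $\nu^*$ has lower local dimension at least $\beta$ almost everywhere, and the Hausdorff dimension of $\sigma(J)$ is at least $\beta$.
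\end{proof}

\section{Quantum Walks with Limit-Periodic Coins}\label{s:walk}

We transfer Theorem~\ref{t:main} to walks through Szegedy's correspondence \cite{Sz}. Put $p_n=(1-\alpha_n)/2$, and define an isometry by
\[
V\delta_n=\sqrt{1-p_n}\,\delta_n^++\sqrt{p_n}\,\delta_n^-.
\]
Let $F$ be the involution that exchanges $\delta_n^-$ and $\delta_{n+1}^+$. A direct computation gives $U_\alpha=F(2VV^*-1)$. The operator $T=V^*FV$ is the Jacobi matrix with zero diagonal and off-diagonal entries
\[
s_n=\sqrt{p_n(1-p_{n+1})}.
\]
The restriction of $T^2$ to the even sites is the Jacobi matrix $J(\alpha)$ with
\[
a_n=s_{2n}s_{2n+1},\qquad b_n=s_{2n-1}^2+s_{2n}^2.
\]

\begin{proof}[Proof of Theorem~\ref{t:walk}]
It suffices to approximate a sequence $\alpha^0$ of even period for which
\begin{equation}\label{eq:generic}
\prod\frac{p_n}{1-p_n}\ne1,\qquad\prod\frac{s_{2n}}{s_{2n+1}}\ne1,
\end{equation}
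with products taken over one period, since such sequences are dense.

The equation $Tu=u$ has the solution with $u_{n+1}/u_n=p_n/s_n$. The equation $Tu=0$ has a solution on the even sites with $u_{2n+2}/u_{2n}=-s_{2n}/s_{2n+1}$. By \eqref{eq:generic}, their Floquet multipliers are not unimodular. Since $\sigma(T)$ is symmetric, $0,\pm1\notin\sigma(T)$. As $\|T\|\le1$, we get $\sigma(J(\alpha))\subset(0,1)$. Both properties persist for $\alpha$ near $\alpha^0$.

At $\alpha^0$, the derivatives of the maps $p\mapsto2\log s$ and $\log s\mapsto(\log a,b)$ are
\[
v\mapsto\Big(\frac{v_n}{p_n}-\frac{v_{n+1}}{1-p_{n+1}}\Big)_n,\qquad
v\mapsto\big(v_{2n}+v_{2n+1},\ 2s_{2n-1}^2v_{2n-1}+2s_{2n}^2v_{2n}\big)_n.
\]
These are periodic first-order difference operators. By \eqref{eq:generic}, each is inverted by a geometric series on the Banach space of real limit-periodic sequences. So $\alpha\mapsto J(\alpha)$ is a local homeomorphism at $\alpha^0$. We may thus choose a limit-periodic $\alpha$ arbitrarily close to $\alpha^0$ such that $J=J(\alpha)$ satisfies the conclusions of Theorem~\ref{t:main}.

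We next express $U=U_\alpha$ in terms of $J$. We have $UV=FV$ and $UFV=2FVT-V$. With $\Lambda_\pm=e^{\pm i\arccos T}$, it follows that
\[
W_\pm=(V-FV\Lambda_\pm)(2-2T^2)^{-1/2}
\]
are isometries with orthogonal ranges, and that $UW_\pm=W_\pm\Lambda_\pm$. Their ranges span $\operatorname{ran}V+\operatorname{ran}FV$.

This is the whole space. Indeed, $U=-F$ on the orthogonal complement. An eigenvector of $F$ in $\ker V^*$ is determined by its eigenvalue and one coordinate, so the complement has dimension at most two. If it were nonzero, then $1$ or $-1$ would be an isolated eigenvalue of $U$ of finite multiplicity. That is impossible, because translates of an eigenvector by large almost periods form a singular Weyl sequence.

Let $T_0$ be the block of $T$ from even to odd sites. Then $O=T_0J^{-1/2}$ is unitary, and the isometries $\psi\mapsto2^{-1/2}(\psi,\pm O\psi)$ identify $T$ with $\sqrt J\oplus(-\sqrt J)$. Group the sites of the walk in pairs. We have found a unitary $W$ on $\ell^2(\Z;\C^4)$ with
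\begin{equation}\label{eq:conj}
U=W\Big(\bigoplus_he^{-ih(J)}\Big)W^*,\qquad\|W(n,m)\|\le Ce^{-c|n-m|},
\end{equation}
where $h$ runs over the four functions $\pm\arccos(\pm\sqrt x)$. The decay holds because $W$ is built from banded operators and analytic functions of them. Each $h$ is analytic with $h'\ne0$ on $(0,1)$, so each $e^{-ith(J)}$ obeys $R$.

For a limit-periodic unitary $Z$ on $\ell^2(\Z;\C^4)$, let $P_Z(r)=\frac14\Av_n\|Z(n+r,n)\|_2^2$. The decay in \eqref{eq:conj} and the Cauchy--Schwarz inequality give
\[
P_{WZW^*}(r)\le C\sum_{r'}e^{-c|r-r'|}P_Z(r').
\]
The same bound holds with $Z$ and $WZW^*$ interchanged. Take $Z=\bigoplus_he^{-ith(J)}$. The first bound transfers the tail estimate in \eqref{eq:law} to $U^t$. The second gives $cR(t)\le C(1+\sum_r|r|P_{U^t}(r))$. The displacement of the walk differs from twice the displacement in pairs by at most one. Hence $U$ obeys $R$.

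Finally, \eqref{eq:conj} shows that $\sigma(U)$ consists of four bi-Lipschitz copies of $\sigma(J)$. The spectral measures of the $\delta_n^\pm$ are sums of images of spectral measures of $J$, for vectors $\psi$ of uniformly bounded $\ell^1$ norm. Since $\|\chi_B(J)\psi\|^2\le\|\psi\|_1^2\sup_n\mu_n(B)$, statements (b) and (c) carry over to $U$.
\end{proof}

\end{document}
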